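# Arrhenius law for the delayed synchronization of chaotic circle maps in dense networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möbius-coupled doubling maps on dense networks can remain incoherent for a long time at coupling strengths $\varepsilon>2$, where mean-field theory predicts instability. We determine the large-network distribution of this transient for the deterministic dynamics. The time to synchronization is $\log N/(2\log(\varepsilon/2))$ plus a random delay, which is generated by an explicit one-dimensional Markov chain. For small link density $p$ the delay is exponentially distributed on the time scale $\exp[(V(\varepsilon)+o(1))/p]$, with a barrier $V$ given by a variational formula. For fixed $p<3/5$ it diverges at the critical coupling with the exponent $3(1-p)/(2p)$. The approximate scaling in $(\varepsilon-2)p$ suggested by simulations does not hold asymptotically.

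## I. Introduction

The onset of synchronization in a large population is usually located by mean-field theory. For sinusoidally forced phases this theory closes exactly on the Ott–Antonsen manifold [1,2], and Möbius maps carry the same structure over to discrete time [3]. In a dense network every node averages over a finite fraction of the population, so one expects the behavior of the globally coupled system to persist.

Mendonca, Tönjes and Pereira [4] found a counterexample in simulations of chaotic circle maps. Above the mean-field threshold they saw long transients with exponentially distributed durations, which depended strongly on the link density $p$ and hardly on the size $N$. They attributed the effect to Gaussian deviations of the local fields from the global field, and proposed an approximate data collapse in the variable $(\varepsilon-2)p$. Their evidence was numerical and heuristic.

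The available rigorous theory does not cover this effect. Gaussian fluctuations of coupled maps on fixed time intervals are known for smooth, weak coupling [5,6], as is propagation of chaos uniformly in time [6]. Large deviations at fixed times have been studied for a bistable, globally coupled system [7]. For smooth diffusions on Erdős–Rényi graphs with independent initial data, the global fluctuations are those of the complete graph [8]. The coupling in [4], however, is strong and is not differentiable at zero field, and the transition takes a time that diverges with $N$.

In this work we prove three results for that model.

(i) For every $p\in(0,1]$ and $\varepsilon>2$ we obtain the full limiting distribution of the transient time. It depends on the network only through $p$.

(ii) As $p\to0$, the distribution becomes exponential and obeys an Arrhenius law in $1/p$ with an identified constant. This proves the effect observed in [4] and corrects the proposed scaling.

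(iii) As $\varepsilon\downarrow2$ at fixed $p<3/5$, the delay diverges with an exponent that varies continuously with $p$. For $p\ge3/5$ this anomalous divergence is absent.

All proofs are given in the appendices.

## II. Model and reduced dynamics

The state of node $n=1,\dots,N$ is a point $z_n=e^{i\varphi_n}$ on the unit circle. With $\lambda=\varepsilon/2$, the model of [4] reads

$$z_n(t+1)=M_{a_n(t)}\big(z_n(t)^2\big),\qquad M_a(w)=\frac{a+w}{1+\bar a w},\tag{1}$$

$$a_n=G(Q_n),\qquad G(Q)=\tanh(\lambda|Q|)\frac{Q^2}{|Q|^2},\qquad Q_n=\frac1k\sum_mA_{nm}z_m .\tag{2}$$

Here $G(0)=0$, and the adjacency matrix $A$ has exactly $k$ ones in each row. The initial phases are independent and uniform, and there is no dynamical noise. The global field is $Z=N^{-1}\sum_nz_n$ and the order parameter is $R=|Z|$. Following [4], the transient time is

$$T_N=\min\{t:R(t)\ge 1/2\}.$$

Any other level in $(0,1)$ can be treated in the same way. Throughout, $\varepsilon>2$ and $\mu=\lambda-1>0$.

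### A. Mean-field amplitude

The mean-field map for the amplitude is [4]

$$\mathcal R(R)=\big|M_{G(Z)}(Z^2)\big|=\tanh\big(\lambda R+\operatorname{artanh}R^2\big).$$

It is an increasing analytic diffeomorphism of $[0,1)$ with $\mathcal R'(0)=\lambda$. It satisfies $\mathcal R(R)>R$ on $(0,1)$, because $\tanh\lambda R>R/(1+R+R^2)$. By Koenigs' linearization theorem [9], the limit $\Lambda(R)=\lim_n\lambda^n\mathcal R^{-n}(R)$ is a smooth increasing bijection from $[0,1)$ to $[0,\infty)$ with

$$\Lambda(\mathcal R(R))=\lambda\Lambda(R),\qquad\Lambda'(0)=1 .$$

### B. Dense networks

Put $\Delta_{nm}=A_{nm}/k-1/N$, so that $Q_n=Z+(\Delta z)_n$. We consider any sequence of networks, directed or not, such that

$$k/N\to p\in(0,1],\qquad\|\Delta\|_{\rm op}\le C_0/\sqrt N .\tag{3}$$

The random networks of [4], in which every node selects $k$ neighbors independently of the other nodes, satisfy (3) almost surely for large $N$ (Appendix A). Probabilities below refer to the initial phases only. We write

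$$\sigma^2=\frac{1-p}{p}.$$

### C. Effective gain

For small fields, $G(Q)\approx\lambda g(Q)$ with $g(Q)=Q^2/|Q|$. Let $\xi$ be a standard complex Gaussian variable, $\mathrm E|\xi|^2=1$. Averaging $g$ over Gaussian deviations of the local fields gives

$$\mathrm E\,g(x+\sigma\xi)=\chi(|x|/\sigma)\,g(x),\qquad \chi(y)=\frac2{\sqrt\pi}\int_0^ye^{-v^2}\Big(1-\frac{v^2}{y^2}\Big)^{3/2}dv,\tag{4}$$

with the convention that the factor $\chi$ equals one when $\sigma=0$. The gain $\chi$ increases from $0$ to $1$, with $\chi'>0$ and

$$\chi(y)\sim\frac{3\sqrt\pi}{8}\,y\quad(y\to0),\qquad 0\le\chi(y)-1+\frac3{4y^2}\le \frac{C}{y^{4}}.\tag{5}$$

We will show that $\sqrt N R(t)$ converges to the Markov chain

$$r_0=|\xi_0|,\qquad r_{t+1}=|F(r_t)+\xi_{t+1}|,\qquad F(r)=\lambda r\,\chi(r/\sigma),\tag{6}$$

where the $\xi_t$ are independent copies of $\xi$. The limit $W=\lim_t\lambda^{-t}r_t$ exists almost surely, lies in $(0,\infty)$ and has no atoms (Lemma 2). We call

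$$D=-\log_\lambda W$$

the delay. Its law depends only on $\varepsilon$ and $p$.

## III. Results

### A. Limiting distribution of the transient time

**Theorem 1.** *Let $\varepsilon>2$ and assume (3). Then, as $N\to\infty$,*

$$\sup_{t\in\mathbb N}\Big|\mathrm P(T_N\le t)-\mathrm P\Big(\log_\lambda\big(\sqrt N\Lambda(\tfrac12)\big)+D\le t\Big)\Big|\to0 .$$

The system size therefore enters only as an additive shift. Such a decomposition is familiar for noisy escape from an unstable equilibrium [10]. Here the noise has to be extracted from the deterministic dynamics over a number of steps that grows with $N$.

For $p=1$, the chain (6) has the law of the modulus of a linear Gaussian recursion, so $W$ has the law of $|\sum_{j\ge0}\lambda^{-j}\xi_j|$. The delay then has the Gumbel distribution

$$\mathrm P(D\le d)=\exp\big[-(1-\lambda^{-2})\lambda^{-2d}\big].$$

### B. Small link density: Arrhenius law

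For $p<1$ the variable $y=r/\sigma$ follows the map $f(y)=\lambda y\chi(y)$ with noise $\xi/\sigma$. By (5), the origin is a superstable fixed point of $f$ for every $\varepsilon$. There is exactly one other fixed point $y_*$, given by $\chi(y_*)=2/\varepsilon$, and it is unstable. Define the barrier

$$V(\varepsilon)=\inf\Big\{\sum_{j=0}^{n-1}\big(u_{j+1}-f(u_j)\big)^2:\ n\ge1,\ u_j\ge0,\ u_0=0,\ u_n=y_*\Big\}.\tag{7}$$

The level $b=\sqrt{6\lambda/\mu}$ exceeds $y_*$, by (5). Let $T_{esc}(\varepsilon,p)$ be the mean time for the chain (6) to reach $[\sigma b,\infty)$.

**Theorem 2.** *Fix $\varepsilon>2$. As $p\to0$,*

$$p\log T_{esc}\to V(\varepsilon),\qquad\mathrm P(D>xT_{esc})\to e^{-x}\quad(x>0).$$

*The barrier satisfies*

$$0<2\int_0^{y_*}\big(y-f(y)\big)\,dy\le V(\varepsilon)\le y_*^2 .\tag{8}$$

Together with Theorem 1 this gives, for the original network,

$$\lim_{p\to0}\ \limsup_{N\to\infty}\ \Big|\mathrm P\big(T_N-\log_\lambda\sqrt N>xT_{esc}\big)-e^{-x}\Big|=0 .$$

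### C. Near the critical coupling: a density-dependent exponent

**Theorem 3.** *Fix $p\in(0,1]$ and $\delta>0$, and put $\nu=3(1-p)/(2p)$. With probability tending to one as $\varepsilon\downarrow2$,*

$$(\varepsilon-2)^{-\nu+\delta}\le D\le(\varepsilon-2)^{-\nu-\delta}\qquad\text{if }p<3/5,$$

$$|D|\le(\varepsilon-2)^{-1-\delta}\qquad\text{if }p\ge3/5 .$$

Ordinary critical slowing down has the exponent one. Removing links produces a larger exponent exactly when more than two fifths of them are missing.

### D. Discussion of the scaling

In [4] it was argued that the deviations of the local fields reduce the coupling by the constant factor $p$. Equation (4) shows that the reduction depends on the amplitude. The gain vanishes at zero field and returns to one when $R\gg\sigma/\sqrt N$. Incoherence thus acquires a basin of radius about $y_*\sigma/\sqrt N$. This basin disappears in the thermodynamic limit, but it has the same order as the fluctuations of $Z$, so its lifetime remains nontrivial. A coupling that is linear at small fields would be unchanged by the average in (4).

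As $\varepsilon\to\infty$, (5) gives $y_*\sim16/(3\sqrt\pi\,\varepsilon)$, and the lower bound in (8) is asymptotic to $y_*^2/3$. Hence $V$ is of order $\varepsilon^{-2}$. Now hold $\varepsilon$ fixed and let $x=(\varepsilon-2)p\to0$. Theorem 2 gives

$$x\log T_{esc}\to(\varepsilon-2)V(\varepsilon).$$

The right side is positive and tends to zero for large $\varepsilon$, so it is not constant. Therefore $T_{esc}$ is not asymptotically a function of $(\varepsilon-2)p$, even on a logarithmic scale.

The combination that survives at strong coupling is $\varepsilon\sqrt p$. If it is held fixed as $p\to0$, then $F(r)\to\frac{3\sqrt\pi}{16}\,\varepsilon\sqrt p\;r^2$.

## IV. Conclusions

The delayed transition found in [4] is an activated escape from a basin of finite-size origin. We have identified this basin, the limiting law of the transient time, its Arrhenius constant and its critical exponent.

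The limit $N\to\infty$ is always taken first, and Theorem 1 concerns distributions rather than moments of $T_N$. We have not treated $\varepsilon\le2$ or the prefactor of the Arrhenius law. Whether $\log T_N\sim V(\varepsilon)N/k$ holds when $k/N\to0$ at a polynomial rate remains open.

## Appendix A: Preliminaries

For $v\in\mathbb C^N$ write $\langle v\rangle=N^{-1}\sum_nv_n$ and $\|v\|=\langle|v|^2\rangle^{1/2}$. The Euclidean norm is $|v|_2$, and functions act componentwise. Normalized Lebesgue measure on the torus of phases is denoted by vol. Positive constants $C,c$ do not depend on $N$.

The functions $g$ and $G$ have Lipschitz constants $2$ and $2\lambda$. Also $|G(Q)|\le\lambda|Q|$ and $|G(Q)-\lambda g(Q)|\le C|Q|^2$. For $z$ on the torus,

$$|\Delta_{nm}|\le C/N,\qquad|(\Delta z)_n|\le2,\qquad\|\Delta z\|\le C_0/\sqrt N .$$

All arguments of $G$ below have modulus at most $3$. Hence $|a|\le\tanh3\lambda<1$, and $M_a(w)$ has bounded derivatives in $a$ and $w$ for $|w|\le1$.

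We use Gaussian concentration on the torus [11]. If a real function $\Psi$ of the phases is $L$-Lipschitz for $|\cdot|_2$, then

$$\int e^{\theta(\Psi-\int\Psi)}\,d\mathrm{vol}\le e^{C\theta^2L^2}\qquad(\theta\in\mathbb R).\tag{9}$$

**Random networks.** Fix real unit vectors $u,v$, and expose the entries of row $n$ in order of decreasing $|v_m|$. The Doob martingale of $\sum_mA_{nm}v_m$ has increments of size at most $2|v_m|$. Indeed, each increment is a conditionally centered entry times the difference between $v_m$ and the mean of the later components.

The Azuma–Hoeffding bound and independence of the rows give

$$\mathrm P\big(|u^{\sf T}(A-\mathrm EA)v|>s\big)\le2e^{-s^2/8}.$$

Take $s=7\sqrt N$ and let $u,v$ range over a $1/4$-net with at most $9^N$ points. Then $\|A-\mathrm EA\|_{\rm op}\le14\sqrt N$ with probability at least $1-2e^{-N}$. Whether or not self-links are allowed, $\mathrm EA$ is within operator norm $2$ of the matrix with all entries $k/N$. The Borel–Cantelli lemma gives (3).

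**The gain.** By rotation and scaling, it suffices to prove (4) for $x=y>0$ and $\sigma=1$. Completing the square gives

$$\mathrm E\big[(y+\xi)^2e^{-u|y+\xi|^2}\big]=\frac{y^2}{(1+u)^3}\,e^{-uy^2/(1+u)} .$$

Multiply by $(\pi u)^{-1/2}$, integrate over $u>0$, and use $\int_0^\infty(\pi u)^{-1/2}e^{-u|x|^2}du=1/|x|$. The substitution $v^2=uy^2/(1+u)$ yields (4).

Differentiation shows $\chi'>0$. The first part of (5) follows by setting $v=ys$, and the second from $0\le(1-s)_+^{3/2}-1+\frac32s\le s^2$ for $s\ge0$. In particular,

$$0\le\lambda r-F(r)\le\lambda\min\Big(r,\frac{3\sigma^2}{4r}\Big)\le\lambda\sigma .\tag{10}$$

## Appendix B: The first steps

**Proposition 1.** *For fixed $t$, the vector $\sqrt N(R(0),\dots,R(t))$ converges in distribution to $(r_0,\dots,r_t)$.*

*Proof.* Put $w(t)=z(0)^{2^t}$, whose components are independent and uniform. We have

$$\|z(t+1)-z(t)^2\|\le C\|a(t)\|\le C\big(R(t)+N^{-1/2}\big).$$

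By induction, $\|z(t)-w(t)\|$, $R(t)$, $\|Q(t)\|$ and $\|a(t)\|$ are all $O_P(N^{-1/2})$.

Let $Z_q=\langle z^q\rangle$ and $X_t=\sqrt NZ(t)$. Expanding $M_a$ gives, for fixed $q\ge1$,

$$Z_q(t+1)=Z_{2q}(t)+q\langle az^{2q-2}\rangle-q\langle\bar az^{2q+2}\rangle+O_P(N^{-1}),\tag{11}$$

with $a$ and $z$ taken at time $t$. For $j\in\mathbb Z$ define

$$S_j(x,w)=\big\langle g(x+\sqrt N\Delta w)\,w^j\big\rangle .$$

By (3), on $|x|\le K$ this function is Lipschitz in $x$, and in $w$ for the norm $\|\cdot\|$, with constants independent of $N$. Consequently

$$\sqrt N\langle az^j\rangle=\lambda S_j(X_t,w(t))+o_P(1).$$

For fixed $x$ and uniform $w$, (9) shows that $S_j(x,w)$ has variance $O(1/N)$. To find its mean, delete the term $m=n$ from $\sqrt N(\Delta w)_n$, at a cost $O(N^{-1/2})$. The remaining sum is independent of $w_n$. Its weights are $O(N^{-1/2})$, and $N\sum_m\Delta_{nm}^2=N/k-1\to\sigma^2$. By the Lindeberg theorem it converges in law to $\sigma\xi$, uniformly in $n$ and with bounded second moments. Thus

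$$S_j(x,w)\to\delta_{j0}\,\mathrm E\,g(x+\sigma\xi)$$

in probability. Equicontinuity makes this convergence uniform on $|x|\le K$, so we may substitute the random value $x=X_t$.

For $q\ge2$, (11) now gives $\sqrt NZ_q(t+1)=\sqrt NZ_{2q}(t)+o_P(1)$. Iterating this, and using (11) with $q=1$ and (4), we obtain

$$X_{t+1}=\lambda\chi(|X_t|/\sigma)\,g(X_t)+\sqrt NZ_{2^{t+1}}(0)+o_P(1).$$

The variables $\sqrt NZ_{2^j}(0)$, $j\ge0$, converge jointly to independent standard complex Gaussians. Taking moduli and using their rotation invariance gives (6). ∎

## Appendix C: Growth to macroscopic size

The comparison with uncoupled maps in Appendix B loses a constant factor in each step, so it cannot be continued up to $T_N$. Instead we prescribe the global field and control the distortion of volume. This is a change-of-measure argument of Cameron–Martin type, related to the one-step entropy bounds in [5].

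For $|x|\le1$ define

$$\mathcal F_x(z)_n=M_{G(x+(\Delta z)_n)}(z_n^2),\qquad B_x(w)=M_{G(x)}(w^2).$$

The true dynamics is $z(t+1)=\mathcal F_{Z(t)}(z(t))$, and

$$\|\mathcal F_x(z)-B_x(z)\|\le C/\sqrt N.\tag{12}$$

**Lemma 1.** *For large $N$, all $|x|\le1$, $0<\theta<1$ and all measurable sets $S$,*

$$\mathrm{vol}(\mathcal F_x^{-1}S)\le\mathrm{vol}(S)^{1-\theta}\exp\big[C(1+N|x|^2)/\theta\big].$$

*Proof.* Put $a=G(x+\Delta z)$ and $L^2=1+N|x|^2$, so that $|a|_2\le CL$. The map $\mathcal F_x$ is the Lipschitz map

$$H_n(\varphi)=\varphi_n+\arg(1+a_n\bar z_n^2)$$

followed by phase doubling, which preserves vol. It suffices to treat $H$.

At frozen $a_n$, the derivative of $H_n$ with respect to $\varphi_n$ is

$$P_n=\frac{1-|a_n|^2}{|1+\bar a_nz_n^2|^2}\ge c .$$

The map $\varphi\mapsto a$ has Euclidean Lipschitz constant $O(N^{-1/2})$. For large $N$ the lift of $H$ therefore satisfies

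$$\big(H(\varphi)-H(\varphi')\big)\cdot(\varphi-\varphi')\ge\tfrac c2|\varphi-\varphi'|_2^2 .$$

It commutes with translations by $2\pi\mathbb Z^N$, so $H$ is injective on the torus.

Almost everywhere, $DH=\mathrm{diag}(P_n)(I+K)$ with $|K_{nm}|\le C/N$ and $\|K\|_{\rm op}\le C/\sqrt N$. The power series of the logarithm gives

$$|\log\det(I+K)|\le|\mathrm{tr}K|+\sum_{n,m}K_{nm}^2\le C.$$

Since $\log P_n=-2\,\mathrm{Re}(\bar a_nz_n^2)+O(|a_n|^2)$, the Jacobian $J=\det DH$ obeys

$$\log J\ge-\Psi-CL^2,\qquad\Psi=2\sum_n\mathrm{Re}(\bar a_nz_n^2).$$

By (3) and the bound on $|a|_2$, the function $\Psi$ is $CL$-Lipschitz. Its mean is $O(1)$, because $a_n$ is within $C/N$ of a variable independent of $z_n$.

Hölder's inequality gives

$$\mathrm{vol}(H^{-1}S)\le\Big(\int_{H^{-1}S}J\Big)^{1-\theta}\Big(\int J^{-(1-\theta)/\theta}\Big)^\theta .$$

The first integral is at most $\mathrm{vol}(S)$, by injectivity and the area formula. The second factor is at most $e^{CL^2/\theta}$, by (9). ∎

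**Proposition 2.** *There is $\gamma>0$ with the following property. For every $K\ge1$ there is $t_0$ such that, for all large $N$ and all $t\ge t_0$, the event*

$$R(j)\le\frac{K\lambda^j}{\sqrt N}\ \text{ for all }j\le t,\qquad\big|R(t+1)-\mathcal R(R(t))\big|>\frac{\lambda^{(1-\gamma)t}}{\sqrt N}$$

*has probability at most $e^{-t}$.*

*Proof.* Let $\Gamma\ge2$ bound the Lipschitz constants of $\mathcal F_x(z)$, in the norm $\|\cdot\|$, and of $B_x(w)$, on the closed disc, in each of their two arguments. Choose $0<\gamma\le1/4$ with $\Gamma^{3\gamma}\le\lambda^{1/2}$. Put

$$s=t-\lfloor3\gamma t\rfloor,\qquad u=\lambda^{(1-2\gamma)t}.$$

Constants in this proof may depend on $K$, but not on $t$.

*Prescribed fields.* Consider sequences $x_0,\dots,x_t$ on the square grid of mesh $\Gamma^{-t}/(4\sqrt N)$, with $|x_j|\le\min(1,K\lambda^j/\sqrt N)$. There are at most $e^{Ct^2}$ of them. For each sequence, define the driven orbit

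$$\hat z(0)=z(0),\qquad\hat z(j+1)=\mathcal F_{x_j}(\hat z(j)).$$

For $j\in\{t,t+1\}$ let $\mathcal B_j=B_{x_{j-1}}\circ\dots\circ B_{x_s}$ and $\zeta_j=\mathcal B_j(0)$. The function $\mathcal B_j$ is analytic on the closed disc and has modulus one on the circle. Its mean over the circle is therefore $\zeta_j$. By Hoeffding's inequality, the set

$$S=\Big\{v:\ \max_{j\in\{t,t+1\}}\big|\langle\mathcal B_j(v)\rangle-\zeta_j\big|>u/\sqrt N\Big\}$$

has volume at most $8e^{-u^2/4}$.

Apply Lemma 1 $s$ times with $\theta=1/t$. Since $(1-1/t)^s\ge1/4$ for $t\ge2$, we get

$$\mathrm P(\hat z(s)\in S)\le2\exp\big(Ct\lambda^{2s}-u^2/16\big).$$

Both $t\lambda^{2s}$ and $t^2$ are $o(u^2)$. For large $t$, outside an event of probability $e^{-t}$, we thus have $\hat z(s)\notin S$ for all the sequences simultaneously.

*The true orbit.* Suppose that $R(j)\le K\lambda^j/\sqrt N$ for $j\le t$. Round the two coordinates of each $Z(j)$ toward zero to the grid. This gives one of the sequences above, with $|x_j-Z(j)|\le\Gamma^{-t}/(2\sqrt N)$. Hence $\|z(s)-\hat z(s)\|\le N^{-1/2}$. Using (12) for the remaining steps,

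$$\|z(j)-\mathcal B_j(\hat z(s))\|\le C\Gamma^{t-s}/\sqrt N\le Cu/\sqrt N\qquad(j=t,t+1).$$

So $|Z(j)-\zeta_j|\le Cu/\sqrt N$ for both values of $j$. Since $\zeta_{t+1}=B_{x_t}(\zeta_t)$, it follows that

$$\big|Z(t+1)-B_{Z(t)}(Z(t))\big|\le Cu/\sqrt N .$$

Finally, $|B_Z(Z)|=\mathcal R(|Z|)$, and $Cu\le\lambda^{(1-\gamma)t}$ for large $t$. ∎

## Appendix D: Proof of Theorem 1

**Lemma 2.** *(a) The limit $W$ exists almost surely, lies in $(0,\infty)$ and has no atoms.*

*(b) Let $\ell>0$ satisfy $\mu\ell^2\ge6\lambda\sigma^2$. Let $\tau$ be the first time with $r_t\ge\ell$, and put $W'=\lambda^\tau W$. Then $D=\tau-\log_\lambda W'$, and*

$$\mathrm P(W'<\ell/2)\le\frac4{\mu\ell^2},\qquad\mathrm EW'\le\lambda\ell+1+\mathrm E\tau+\frac1\mu .$$

*Proof.* (a) By (10), $|r_{t+1}-\lambda r_t|\le\lambda\sigma+|\xi_{t+1}|$. So $\lambda^{-t}r_t$ converges to a finite limit.

Start the chain at $r$ and let $r\to\infty$ with the noise fixed. By (10), each difference $r_{t+1}-\lambda r_t$ tends to $\mathrm{Re}\,\xi_{t+1}$. Dominated convergence gives $W-r\to\sum_{j\ge1}\lambda^{-j}\mathrm{Re}\,\xi_j$, a nondegenerate Gaussian variable. Hence $\sup_v\mathrm P_r(W=v)\to0$.

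The chain reaches every half-line $[r,\infty)$ almost surely, because the noise is unbounded. The strong Markov property at these hitting times shows that $\mathrm P(W=v)=0$ for every $v\ge0$.

(b) Restart the chain at $r=r_\tau\ge\ell$. As long as $r_j\ge r/2$, (10) gives

$$r_{j+1}\ge\lambda r_j-\frac{3\lambda\sigma^2}{2r}+\mathrm{Re}\,\xi_{j+1}.$$

The middle terms, discounted by $\lambda^{-j-1}$, sum to at most $3\lambda\sigma^2/(2r\mu)\le r/4$. The martingale $\sum_j\lambda^{-j}\mathrm{Re}\,\xi_j$ has variance at most $1/(4\mu)$. By Kolmogorov's inequality it stays within $r/4$ of zero, except with probability $4/(\mu r^2)$. In that case induction gives $\lambda^{-j}r_j\ge r/2$ for all $j$, which proves the first bound.

For the second, $r_{j+1}\le\lambda r_j+|\xi_{j+1}|$ gives $\mathrm EW'\le\mathrm Er_\tau+1/\mu$. Moreover $r_\tau\le\lambda\ell+|\xi_\tau|$, and Wald's identity gives $\mathrm E|\xi_\tau|\le\mathrm E\sum_{t\le\tau}|\xi_t|\le1+\mathrm E\tau$. ∎

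*Proof of Theorem 1.* Put $c_N=\sqrt N\Lambda(1/2)$ and

$$w_t=\sqrt N\lambda^{-t}\Lambda(R(t)).$$

Then $T_N$ is the first time with $\lambda^tw_t\ge c_N$. Choose $c_1\ge1$ with $R\le c_1\Lambda(R)$ on $[0,1)$.

Fix $0<\eta<1/4$. Choose $K$ so large that, with probability greater than $1-\eta$, both $W>2/K$ and $\sup_t\lambda^{-t}r_t<K-1$. Apply Proposition 2 with the constant $c_1K$, and let $t_N=\lceil\log_\lambda(Kc_N)\rceil$.

For $t\le t_N$, the tolerance $\lambda^{(1-\gamma)t}/\sqrt N$ tends to zero uniformly. The function $\Lambda$ is Lipschitz near $[0,\mathcal R(1/2)]$. So for $t_0\le t<\min(T_N,t_N)$, outside the event of Proposition 2,

$$\max_{j\le t}w_j\le K\quad\Longrightarrow\quad|w_{t+1}-w_t|\le C\lambda^{-\gamma t}.\tag{13}$$

Choose $t_1\ge t_0$ such that

$$\sum_{t\ge t_1}e^{-t}<\eta,\qquad C\sum_{t\ge t_1}\lambda^{-\gamma t}<\frac\eta K,\qquad\mathrm P\Big(|\lambda^{-t_1}r_{t_1}-W|\ge\frac\eta K\Big)<\eta .$$

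By Proposition 1 and $\Lambda'(0)=1$, the vector $(w_j)_{j\le t_1}$ converges in law to $(\lambda^{-j}r_j)_{j\le t_1}$. Except with probability $3\eta+o(1)$, we therefore have:

- $T_N>t_1$ and $w_j<K-1$ for $j\le t_1$;
- $w_{t_1}>(2-\eta)/K$;
- none of the events of Proposition 2 occurs for $t\ge t_1$.

Induction with (13) then gives $|w_t-w_{t_1}|<\eta/K$ for $t_1\le t\le\min(T_N,t_N)$. In particular $w_t>1/K$ on this range, which forces $T_N\le t_N$. Consequently

$$\lambda^{T_N-1}(w_{t_1}-\eta/K)<c_N\le\lambda^{T_N}(w_{t_1}+\eta/K).$$

The Lévy distance between the laws of $w_{t_1}$ and $W$ is at most $\eta+o(1)$, and the distribution function of $W$ is uniformly continuous. Letting $N\to\infty$ and then $\eta\to0$ gives

$$\sup_t\big|\mathrm P(T_N\le t)-\mathrm P(\lambda^tW\ge c_N)\big|\to0 ,$$

which is the claim. ∎

## Appendix E: Proof of Theorem 2

We follow the Freidlin–Wentzell method in discrete time [12] and the pathwise approach to metastability [13]. Consider

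$$y_{t+1}=|f(y_t)+\xi_{t+1}/\sigma|,\qquad\tau=\min\{t:y_t\ge b\},\qquad\sigma\to\infty .$$

We start at $y_0=0$, which adds one step to the chain (6). Put $S(t)=\mathrm P_0(\tau>t)$.

The variable $|a+\xi|$ is stochastically increasing in $a\ge0$, by Anderson's inequality [14], and $f$ is increasing. The chain is therefore stochastically monotone, and

$$\mathrm P_y(\tau>t)\le S(t),\qquad S(s+t)\le S(s)S(t).\tag{14}$$

**Bounds on the barrier.** Let $U(y)=\int_0^y(v-f(v))\,dv$. Since $f$ is increasing, $\int_u^vf\ge f(u)(v-u)$ for all $u,v\ge0$. Hence

$$2U(v)-2U(u)\le(v-f(u))^2-(u-f(u))^2\le(v-f(u))^2 .$$

Summing along a path gives the lower bound in (8). The one-step path gives the upper bound.

**Mean escape time.** Call the sum in (7) the cost of a path. The cost of any segment of the chain is at most $\sigma^{-2}\sum|\xi_j|^2$, summed over that segment.

Fix a small $\delta>0$. Before reaching $b$, the chain must cross from $[0,\delta]$ to $[y_*-\delta,\infty)$ while staying in between. Such a crossing costs at least $V-C\delta^2$. To see this, prepend a step from $0$. Then either lower the last point to $y_*$, which reduces the cost, or append a step to $y_*$.

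On $[\delta,y_*-\delta]$ we have $y-f(y)\ge c_\delta>0$. By the Cauchy–Schwarz inequality, $m$ consecutive steps inside this interval cost at least $(c_\delta m-y_*)^2/m$ for large $m$. Fix $m$ so that this exceeds $V$. A crossing that starts at time $t$ then requires

$$\sum_{j=1}^{m+1}|\xi_{t+j}|^2\ge\sigma^2(V-C\delta^2).$$

The left side has a Gamma distribution. A union bound over the starting time gives

$$\mathrm P_0(\tau\le t)\le t\exp\big[-\sigma^2(V-C\delta^2+o(1))\big].\tag{15}$$

Conversely, take a path from $0$ to $y_*$ of cost at most $V+\delta$. Add a step to $y_*+\delta$, and iterate $f$ until the path exceeds $b+1$. Let $u_0,\dots,u_n$ be the resulting path. For large $\sigma$, the chain reaches $b$ within $n$ steps if

$$\big|\xi_{j+1}-\sigma(u_{j+1}-f(u_j))\big|\le1\qquad(0\le j<n).$$

This event has probability at least $\exp[-\sigma^2(V+2\delta+o(1))]$. By (14), $\mathrm E\tau\le n\exp[\sigma^2(V+2\delta+o(1))]$. With (15) and $p\sigma^2\to1$, this proves $p\log T_{esc}\to V$.

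**Exponential law.** Put $\kappa=\sigma^{-2/3}$. For $y\le\kappa$ we have $f(y)\le C\sigma^{-4/3}$. From such a point, the next state exceeds $\kappa$ with probability at most $\exp(-\sigma^{2/3}/4)$. Its law is also within $C\sigma^{-1/3}$, in total variation, of the law obtained from $y=0$.

We next show that the chain leaves $(\kappa,b)$ in polynomial time. Since $f'(0)=0$ and $f'(y_*)>1$,

$$|f(y)-y|\ge c\min(y,|y-y_*|)\qquad(0\le y\le b).$$

Let $h=2\sqrt{\log\sigma}$, so that $\mathrm P(|\xi|>h)=\sigma^{-4}$. Consider points of $(\kappa,b)$ outside the window $|y-y_*|<2h/(c\sigma)$. There, each step with $|\xi|\le h$ moves the chain away from $y_*$ by at least $h/\sigma$. From inside the window, a step with $\mathrm{Re}\,\xi\ge Ch$ takes the chain out of it. Such a step has probability at least $\sigma^{-C'}$.

Thus each block of $\lceil b\sigma\rceil+1$ steps produces an exit from $(\kappa,b)$ with probability at least $\sigma^{-C'}/2$. For $n=\lceil\sigma^{C'+2}\rceil$, the probability of staying in $(\kappa,b)$ for $n$ steps is $o(1)$, uniformly in the starting point.

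If $\tau>s$ and $y_s>\kappa$, then either the last $n$ steps were spent in $(\kappa,b)$, or one of them led from $[0,\kappa]$ to above $\kappa$. Therefore

$$\sup_s\mathrm P_0(\tau>s,\ y_s>\kappa)\le o(1)+n\exp(-\sigma^{2/3}/4)\to0 .$$

The Markov property and the total variation bound now give

$$S(s+t)=S(s)S(t)+o(1),\tag{16}$$

uniformly in $s$ and $t$.

Let $t_*$ be the first time with $S(t_*)\le1/e$. By (15), $t_*\to\infty$ and $S(1)\to1$. Equation (16) then gives $S(t_*)\to1/e$, and next $S(\lfloor xt_*\rfloor)\to e^{-x}$ for rational $x>0$. By monotonicity this holds for all $x>0$. The bound $S(jt_*)\le e^{-j}$ from (14) implies $\mathrm E\tau/t_*\to1$. Hence $\tau/\mathrm E\tau$ converges to a unit exponential variable.

Finally, Lemma 2(b) with $\ell=\sigma b$ shows that $1\le W'\le(\mathrm E\tau)^2$ with probability tending to one. So $(D-\tau)/T_{esc}\to0$ in probability. ∎

## Appendix F: Proof of Theorem 3

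We use power Lyapunov functions, following Lamperti [15]. Here $\sigma$ is fixed, $\nu=3\sigma^2/2$, and $\mu\to0$. Let $s_t=r_t^2$, and let $\tau_B$ be the first time with $s_t\ge B/\mu$. Constants may depend on $B$ and on the exponent $\beta$ below.

For $1\le s=r^2\le B/\mu$, (5) gives

$$F(r)^2=\lambda^2s-\nu+O(\mu+1/s).$$

The increment of $s$ is $F^2-s+2F\,\mathrm{Re}\,\xi+|\xi|^2$. Its mean is $(\lambda^2-1)s+1-\nu+O(\mu+1/s)$. Its second moment is $2s+O(1)$, and its $q$-th absolute moments are $O(s^{q/2})$. Taylor expansion yields, for fixed $\beta>1$,

$$\mathrm E\big[s_{t+1}^\beta\mid s_t=s\big]-s^\beta=\beta s^{\beta-1}\big[(\lambda^2-1)s+\beta-\nu+O(\mu+s^{-1/2})\big].\tag{17}$$

**Lower bound.** Suppose $\nu>1$, that is, $p<3/5$. Fix $1<\beta<\nu$ and put $B_0=(\nu-\beta)/6$. For small $\mu$, the drift (17) is negative on an interval $s_0\le s<B_0/\mu$, with $s_0$ independent of $\mu$. For $s<s_0$ the drift is bounded. Optional stopping gives

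$$\mathrm P(\tau_{B_0}\le t)\le C(1+t)\mu^\beta .$$

For every $B\ge B_0$ and $\beta'<\beta$, it follows that $\tau_B\ge\mu^{-\beta'}$ with probability tending to one.

**Upper bound.** For any $p$, fix $\beta>\max(1,\nu)$ and $B>0$. By (17), there is $s_0$ such that the drift is at least one on $s_0\le s<B/\mu$, for small $\mu$. From $s<s_0$, the chain jumps above $2s_0$ with probability at least $\mathrm P(|\xi|^2>2s_0)$. Hence $\max(s,s_0)^\beta$ has drift at least some $c>0$ throughout $[0,B/\mu)$.

Put $\rho=\min(\tau_B,n)$. Since $r_\rho\le\lambda\sqrt{B/\mu}+|\xi_\rho|$, optional stopping gives

$$c\,\mathrm E\rho\le C\mu^{-\beta}+C\,\mathrm E|\xi_\rho|^{2\beta}.$$

For any $h>0$, Wald's identity gives

$$\mathrm E|\xi_\rho|^{2\beta}\le h^{2\beta}+(1+\mathrm E\rho)\,\mathrm E\big[|\xi|^{2\beta};\,|\xi|>h\big].$$

Choose $h$ large enough to absorb the term containing $\mathrm E\rho$, and let $n\to\infty$. We obtain $\mathrm E\tau_B\le C\mu^{-\beta}$.

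**Passage to the delay.** For large $B$, Lemma 2(b) applies with $\ell^2=B/\mu$. Together with the upper bound on $\mathrm E\tau_B$, it shows that $1\le W'\le\mu^{-\beta-1}$ with probability at least $1-4/B-o(1)$. On this event,

$$|D-\tau_B|\le C\mu^{-1}\log(1/\mu).$$

Combine this with the lower bound and with Markov's inequality for $\tau_B$, choosing the exponents sufficiently close to $\max(1,\nu)$. Letting $\mu\to0$ and then $B\to\infty$ proves both statements, since $\varepsilon-2=2\mu$. ∎
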